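\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\t{\mathfrak{t}}
\def\u{\mathfrak{u}}
\def\gb{\bar{\mathfrak{g}}}
\def\sG{\mathsf{G}}
\def\sT{\mathsf{T}}
\def\sg{\mathsf{g}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cM{\mathcal{M}}
\def\cO{\mathcal{O}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cT{\mathcal{T}}
\def\Ind{{\rm Ind}}
\def\OI{{\bf O}}
\def\SO{{\bf SO}}
\def\OT{\widetilde{\bf O}}
\def\tr{{\bf t}}

\newtheorem*{thm}{Theorem}
\newtheorem*{thmA}{Theorem*}
\newtheorem*{thmB}{Theorem**}
\newtheorem*{prop}{Proposition}
\newtheorem*{prop1}{Proposition 1}
\newtheorem*{prop2}{Proposition 2}
\newtheorem*{lem}{Lemma}

\title{Endoscopic transfer of Moy--Prasad subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F$ be a $p$--adic field, $G$ a connected reductive $F$--group, and $H$ an endoscopic group of $G$. To a point $x$ of the building of $G$ and a number $r>0$ is attached a Moy--Prasad subgroup $G_{x,r}$; every such subgroup is obtained with $r$ irrational. For $p$ large and $r$ irrational, we prove that the characteristic function of $G_{x,r}$ transfers to a linear combination of characteristic functions of subgroups $H_{y,r}$ of the same depth. The coefficients are determined by one orbital integral for each stable class of maximally unramified tori in $H$. The groups may be ramified, and $G$ need not be quasi--split. The main step is to show that the space spanned by the Moy--Prasad lattices of depth $r$ in the cocenter of the Lie algebra is, up to truncation, independent of $r$ and equal to the span of the Green functions.
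\end{abstract}

\noindent{\footnotesize {\bf Mathematics subject classification:} 22E50, 22E35. {\bf Key words:} endoscopic transfer, Moy--Prasad filtration, Green functions.}

\tableofcontents

\addcontentsline{toc}{section}{Introduction}
\section*{Introduction}

\noindent{\bf 0.1.} --- Let $F$ be a finite extension of $\mathbb Q_p$, $G$ a connected reductive $F$--group, and $H$ an endoscopic group of $G$. By the work of Waldspurger and Ng\^o \cite{W1,W2,N}, every test function on $G(F)$ has a transfer to $H(F)$. The proof does not exhibit one. To compare spaces of automorphic forms of given level, however, one needs to know the transfer of the characteristic function of a compact open subgroup.

For the congruence subgroups $G_{x,r}$ of Moy and Prasad \cite{MP}, two cases are known. Ferrari \cite{F} treated the principal congruence subgroups of a hyperspecial subgroup. If $H$ is unramified and $p$ is large, the subgroup of level $n$ transfers to a multiple of the subgroup of level $n$ in $H(F)$. Kazhdan and Varshavsky \cite{KV}, proving a conjecture of Kottwitz, computed the transfer of the Deligne--Lusztig functions for groups that split over an unramified extension. This covers the pro--unipotent radicals $G_{x,0+}$. Both results concern integral depths. In twisted endoscopy, Oi \cite{O}, building on \cite{GV}, treated all depths for the base change of a quasi--split unitary group, where the transfer coincides with a semisimple descent.

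\vskip2mm
\noindent{\bf 0.2.} --- We consider the general case: $G$ and $H$ are arbitrary, $x$ is any point of the building, and $r$ is any positive number. There is no natural map between the two buildings. One cannot expect a single subgroup of $H(F)$ to suffice, since a transfer from the multiplicative group of a non--commutative division algebra has zero orbital integrals on the split torus. So the natural question is whether $1_{G_{x,r}}$ transfers to a {\it linear combination} of functions $1_{H_{y,r}}$.

\vskip2mm
\noindent{\bf 0.3.} --- In \ref{generic} we define an integer $m\geq 1$, depending on $G$ and $H$, and call $r$ {\it generic} if $mr\notin\mathbb Z$. Since $G_{x,r}=G_{x,r-\varepsilon}$ for small $\varepsilon>0$, every Moy--Prasad subgroup of positive depth is obtained with $r$ generic. We suppose $p$ large and the embedding ${}^LH\to{}^LG$ tame; the precise hypotheses are in \ref{hyp} and \ref{reduction}. Let $u(G)$ be the split rank of $G$ over the maximal unramified extension of $F$.

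\begin{thm}
Let $r>0$ be generic. There are points $y_1,\dots,y_l$ in the building of $H$ such that, for every point $x$ in the building of $G$, some linear combination $\sum_i c_i(x)1_{H_{y_i,r}}$ is a transfer of $1_{G_{x,r}}$. If $u(H)\neq u(G)$, then $0$ is a transfer of $1_{G_{x,r}}$.
\end{thm}

When $u(H)=u(G)$, one can take for $l$ the number of stable conjugacy classes of maximally unramified maximal tori in $H$. The $c_i(x)$ are then the unique solution of a system of $l$ linear equations (\ref{theorems}). On the spectral side, if $\sum a_\pi\pi$ is the transfer of a stable virtual representation $\sum b_\sigma\sigma$ of $H(F)$, the theorem gives
$$
{\rm vol}(G_{x,r})\sum_\pi a_\pi\dim\pi^{G_{x,r}}=\sum_i c_i(x)\,{\rm vol}(H_{y_i,r})\sum_\sigma b_\sigma\dim\sigma^{H_{y_i,r}}.
$$

We deduce the theorem from its analogue for the Lie algebras $\g$ and $\h$. Let $\cM_r(\g)$ be the space spanned by the characteristic functions of the lattices $\g_{x,r}$, modulo the functions whose orbital integrals vanish.

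\begin{thmA}
For generic $r\in\mathbb R$, every element of $\cM_r(\g)$ has a transfer in $\cM_r(\h)$.
\end{thmA}

This rests on a statement about $G$ alone. Put $\g_r=\bigcup_x\g_{x,r}$.

\begin{thmB}
For generic $r\leq r'$, multiplication by $1_{\g_{r'}}$ is an isomorphism from $\cM_r(\g)$ onto $\cM_{r'}(\g)$. For small $r>0$, the Green functions of the maximally unramified maximal tori of $G$ form a basis of $\cM_r(\g)$.
\end{thmB}

\vskip2mm
\noindent{\bf 0.4.} --- The proof consists in letting $r$ vary. The family of lattices of depth $r$ changes only when $r$ crosses a non--generic value $s$. Just below $s$, the lattices come from subspaces of the quotients $V=\g_{x,s}/\g_{x,s+}$ defined by an inequality $\mu\geq -1$ on the weights, where $\mu$ is a real co--character. Just above $s$, they come from the inequalities $\mu\geq 1$. We show that a subspace of the first kind, intersected with the nilpotent cone of $V$, is equivalent to a linear combination of subspaces of the second kind. This gives maps $\cM_r(\g)\to\cM_{r'}(\g)$. They are injective by DeBacker's homogeneity theorem, and hence bijective because $\dim\cM_r(\g)$ is periodic in $r$.

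So we can go down from depth $r$ to depth $0+$ in $\g$, transfer the Green functions by means of the Fourier transform, and go back up to depth $r$ in $\h$.

\vskip2mm
\noindent{\bf 0.5.} --- Section \ref{S1} contains the definitions, the full statements, and the passage from Lie algebras to groups. In section \ref{S2} we prove the theorems* and ** assuming two propositions over the residue field, and we give a formula for the transfer and an example. The two propositions are proved in section \ref{S3}.

\vskip2mm
\noindent{\bf 0.6.} --- Several techniques are borrowed. The transfer of Green functions in \ref{transferGreen} is a qualitative form of the argument of \cite{KV}. The count in \ref{proof1} adapts to Moy--Prasad quotients the decomposition of Springer fibers due to De Concini, Lusztig and Procesi \cite{DLP}. Precup and Sommers \cite{PS} extended that decomposition to nilpotent Hessenberg varieties, and one inclusion in our proposition 2 is a finite field form of their main theorem. The other inclusion uses Lusztig's method for graded Lie algebras \cite{L2} (see also \cite{EM}). Our subspaces of $V$ are the graded pieces of the spirals of Lusztig and Yun \cite{LY}. The use of homogeneity to pass from one depth to the next goes back to \cite{D1}, and is the basis of Tsai's algorithm for Shalika germs \cite{T}. We do not treat small $p$ or twisted endoscopy.

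\section{Main results and reduction to the Lie algebra}\label{S1}

Let $\mathfrak o$ be the ring of integers of $F$, $\varpi$ a uniformizer, and $k$ the residue field, with $q$ elements. The valuation of $\overline F$ is normalized by ${\rm val}(\varpi)=1$. We fix a character $\psi$ of $F$, trivial on $\varpi\mathfrak o$ but not on $\mathfrak o$. Gothic letters $\g$, $\h$, $\t$ denote the $F$--points of Lie algebras, and we write $gX$ for ${\rm Ad}(g)X$. We suppose $G\neq\{1\}$.

\subsection{Notation and hypotheses}\label{hyp}
For $x$ in the enlarged building $\cB(G)$, we have the Moy--Prasad filtrations $G_{x,r}$ and $\g_{x,r}$, with $\g_{x,r+1}=\varpi\g_{x,r}$. Let $\sG_x$ be the connected reductive $k$--group with $\sG_x(k)=G_{x,0}/G_{x,0+}$. Its Lie algebra is $\g_{x,0}/\g_{x,0+}$. Put $\g_r=\bigcup_x\g_{x,r}$ and $\g_{r+}=\bigcup_{s>r}\g_s$.

Throughout, $p$ is larger than a constant depending only on the absolute root datum of $G$ with its Galois action. The constant is chosen so that the following holds for $G$ and for its endoscopic groups.
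\begin{enumerate}
\item[(H1)] All maximal tori split over tame extensions, and $p$ is odd and larger than the number of absolute roots.
\item[(H2)] The absolute co--character lattice carries an integral symmetric form, invariant under the Weyl and Galois groups of $G$, whose discriminant and whose values $(\check\alpha,\check\alpha)$ on the coroots are prime to $p$.
\item[(H3)] The hypotheses of \cite[2.2]{D1} and \cite[4.2]{D2} are satisfied.
\item[(H4)] The standard results on $\mathfrak{sl}_2$--triples and Green functions recalled in \ref{twoprops}, \ref{graded} and \ref{proof2} hold for the groups $\sG_x$ and their Levi subgroups.
\end{enumerate}
The form in (H2) gives invariant forms $\langle\,,\rangle$ on $\g$ and $\h$ that agree on corresponding Cartan subalgebras. The dual of $\g_{x,r}$ for $\psi(\langle\,,\rangle)$ is $\g_{x,(-r)+}$, and likewise for $\h$. We use these pairings to define the Fourier transforms $f\mapsto\hat f$.

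We fix Haar measures on $G(F)$ and $H(F)$. On the $F$--points of a torus, we give volume $1$ to the maximal compact subgroup. For regular semisimple $X$, this defines the orbital integral $\OI_X$ and the stable orbital integral $\SO_X$. Let $I(\g)$ be the quotient of $C_c^\infty(\g)$ by the common kernel of the $\OI_X$. By Harish--Chandra's density theorem it is the space of $G(F)$--coinvariants. In particular the Fourier transform and the nilpotent orbital integrals $\mu_\cO$ are defined on $I(\g)$. We denote a function and its class by the same letter.

\subsection{Some results of Adler and DeBacker}\label{AD}
For a maximal torus $T$, put $\t_r=\{X\in\t:{\rm val}(d\chi(X))\geq r \hbox{ for all }\chi\in X^*(T)\}$. We use the following facts.
\begin{enumerate}
\item[(1)] The set $\g_r$ is open, closed and invariant, and contains the nilpotent cone \cite{AD1}.
\item[(2)] We have $\t\cap\g_r=\t_r$ \cite[2.2]{AD2}.
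\item[(3)] On the space $\sum_x C_c(\g/\g_{x,r+})$, every invariant distribution supported in $\g_{r+}$ agrees with a linear combination of the $\mu_\cO$ \cite[2.1.5, 2.1.7]{D1}.
\end{enumerate}

\subsection{Some results of Waldspurger}\label{Wald}
Let $\Delta(Y,X)$ be a Langlands--Shelstad transfer factor on $\h\times\g$, including the term $\Delta_{\rm IV}$ (\cite{LS}, \cite[1.2]{KV}). For $G$--regular semisimple $Y\in\h$, put
$$
\OT_Y(f)=\sum_X\Delta(Y,X)\,\OI_X(f),
$$
where $X$ runs over the conjugacy classes in $\g$ that correspond to $Y$. A function $f'$ on $\h$ is a {\it transfer} of $f$ if $\SO_Y(f')=\OT_Y(f)$ for all such $Y$. Let $SI(\h)$ be the quotient of $I(\h)$ by the common kernel of the $\SO_Y$.

By \cite{W1,W2,N} (see \cite[I.4.10]{MW}), transfers exist, so they define a linear map $\tr:I(\g)\to SI(\h)$. By the same references, the Fourier transform descends to $SI(\h)$, and there is a constant $\gamma\neq0$ such that
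$$
\tr(\hat f)=\gamma\,\widehat{\tr(f)}.\leqno{(1)}
$$
Corresponding elements are identified by an isomorphism of their centralizers. So \ref{AD}.(2) gives
$$
\tr(1_{\g_r}f)=1_{\h_r}\tr(f),\leqno{(2)}
$$
and the same holds with $r+$.

Once the tori and the isomorphism between them are fixed, the only terms of $\Delta(Y,X)$ that depend on $X$ are
$$
\Delta_{\rm II}=\prod_\alpha\chi_\alpha(d\alpha(X)/a_\alpha),\qquad \Delta_{\rm IV}=\prod_\alpha|d\alpha(X)|^{1/2}.
$$
The second product is over the roots not coming from $H$, and the first over their Galois orbits. We take $\chi_\alpha$ trivial when $\alpha$ is not symmetric. As $p$ is odd, we can take all the $\chi_\alpha$ trivial on principal units. Put $f^a(X)=f(aX)$. If $a\in F^\times$ is a square, then $\chi_\alpha(a)=1$, and hence
$$
\tr(f^a)=|a|^{(\dim H-\dim G)/2}\,\tr(f)^a.\leqno{(3)}
$$

\subsection{Very regular elements}\label{vreg}
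A maximal $F$--torus of $G$ is {\it maximally unramified} if it contains an unramified torus of dimension $u(G)$. Let $\cT(G)$ be a set of representatives of the $G(F)$--conjugacy classes of such tori.

A regular semisimple $X\in\g$ with centralizer $T$ is {\it very regular} if $X\in\t_0$ and $d\alpha(X)$ is a unit for every root $\alpha$. Such an element lies in $\g_{x,0}$ if and only if $x$ lies in $\cB(T)\subset\cB(G)$. In that case $\t\cap\g_{x,s}=\t_s$ for all $s$, and
$$
X+\g_{x,0+}=G_{x,0+}\cdot(X+\t_{0+});\leqno{(1)}
$$
see \cite[1.9, 2.3]{A} and \cite[2.3]{KM}. We write $\varphi_{x,X}$ for the characteristic function of the coset (1), and $\bar X$ for the image of $X$ in ${\rm Lie}\,\sG_x$.

\begin{lem}
\begin{enumerate}
\item[(i)] The centralizers of the very regular elements are exactly the maximally unramified maximal tori.
\item[(ii)] If $X\in\g_{x,0}$ is very regular, then $\bar X$ is regular semisimple, and its centralizer has Lie algebra $\t_0/\t_{0+}$. Every maximal $k$--torus of $\sG_x$ is the centralizer of such an $\bar X$.
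\item[(iii)] The function $X'\mapsto\OI_{X'}(\varphi_{x,X})$ is a positive constant on the conjugates of $X+\t_{0+}$, and is zero elsewhere. The same holds for $\SO_{X'}$ and stable conjugates.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X\in\g_{x,0}$ be very regular, and let $S'$ be the maximal unramified subtorus of $T$. Since $T$ is tame, $\t_0/\t_{0+}$ is the Lie algebra of the reduction of $S'$, which is a torus in $\sG_x$. It is also the kernel of ${\rm ad}\,\bar X$, because the $d\alpha(X)$ are units. So this torus is maximal, $\bar X$ is regular semisimple, and $\dim S'={\rm rank}\,\sG_x=u(G)$.

Conversely, let $S'$ be an unramified torus of dimension $u(G)$. Its centralizer $T$ is a maximal torus, since $G$ is quasi--split over the maximal unramified extension. Each root of $T$ restricts to a relative root of $S'$. This takes the value $2$ on a co--character, so its differential is non--zero modulo $p$. As $q$ exceeds the number of roots, the Lie algebra of the reduction of $S'$ has a $k$--point on which none of these differentials vanishes. Any lift of it to ${\rm Lie}\,S'$ is very regular. Every maximal $k$--torus of $\sG_x$ is the reduction of such an $S'$ \cite[2.3]{D3}. This proves (i) and (ii).

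The support in (iii) is given by (1). Let $Z\in\t_{0+}$. If $g^{-1}(X+Z)\in\g_{x,0}$, then $gx\in\cB(T)$, so $g^{-1}\t_{0+}\subset\g_{x,0+}$. Hence the non--empty open set $\{g:g^{-1}(X+Z)\in X+\g_{x,0+}\}$ does not depend on $Z$. This proves the assertion for $\OI_{X'}$. The assertion for $\SO_{X'}$ follows by summing over the classes of embeddings of $T$ that are stably conjugate to the given one.
\end{proof}

We call $Y\in\h$ {\it $G$--very regular} if it corresponds to a very regular element for the quasi--split inner form of $G$. Every maximal torus of $H$ transfers to that form. So by (i), if $u(H)=u(G)$, the Lie algebra of each $T\in\cT(H)$ contains $G$--very regular elements.

\subsection{Generic depths}\label{generic}
Let $S$ be a maximal split torus of $G$, $\Phi$ its set of roots, and $\cA$ its apartment. We identify $\cA$ with $X_*(S)\otimes\mathbb R$, taking as origin a point above a vertex of the reduced building. For $a\in\Phi\cup\{0\}$, the weight space $\g^a$ has a decreasing filtration $(\g^a_s)_{s\in\mathbb R}$ such that
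$$
\g_{x,r}=\bigoplus_a\g^a_{r-a(x)},\qquad x\in\cA.\leqno{(1)}
$$
Its jumps form a discrete set of rational numbers, stable under translation by $\mathbb Z$.

Consider in $\cA\times\mathbb R$ the hyperplanes $r-a(x)=s$, where $s$ is a jump of $\g^a$. The lattice $\g_{x,r}$ depends only on the facet of this arrangement containing $(x,r)$. Modulo the central directions, the facets are relatively open bounded polytopes with rational vertices. They are finite in number up to translation by $X_*(S)\times\mathbb Z$. So there is an integer $m\geq1$ such that the last coordinate of every vertex lies in $m^{-1}\mathbb Z$. We choose one $m$ that works for both $G$ and $H$. A real number is {\it generic} if it is not in $m^{-1}\mathbb Z$. From now on $\epsilon$ denotes a fixed number with $0<\epsilon<1/m$.

For $x\in\cA$ and $s\in\mathbb R$, the group $\sG_x$ acts on $V=V_{x,s}=\g_{x,s}/\g_{x,s+}$. The reduction of $S$ is a maximal split torus of $\sG_x$. For $\mu\in X_*(S)\otimes\mathbb R$ and $c\in\mathbb R$, let $V_{\mu\geq c}$ be the sum of the weight spaces of $V$ whose weight $a$ satisfies $a(\mu)\geq c$. Put
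$$
V^{\rm nil}=\sG_x(k)\cdot\bigcup_\mu V_{\mu\geq1}.
$$

\begin{lem}
\begin{enumerate}
\item[(i)] For generic $r$, the set of lattices $\{\g_{y,r}:y\in\cB(G)\}$ depends only on the component of $\mathbb R\smallsetminus m^{-1}\mathbb Z$ containing $r$. In particular $\g_r=\g_{r+}$.
\item[(ii)] Let $s\in m^{-1}\mathbb Z$ and $c=\pm1$. Up to conjugation, the lattices $\g_{y,s+c\epsilon}$ are exactly the inverse images in $\g_{x,s}$ of the spaces $(V_{x,s})_{\mu\geq c}$, for $x\in\cA$ and $\mu\in X_*(S)\otimes\mathbb R$.
\item[(iii)] The set $\g_{x,s}\cap\g_{s+}$ is the inverse image of $V_{x,s}^{\rm nil}$.
\end{enumerate}
\end{lem}

\begin{proof}
We may suppose $y\in\cA$. The facet containing $(y,r)$ projects onto an open interval with endpoints in $m^{-1}\mathbb Z$. This proves (i).

By (1), for small $\eta>0$, the lattice $\g_{x+\eta\mu,s+\eta c}$ is the inverse image of $(V_{x,s})_{\mu\geq c}$. With (i), this shows that all these inverse images occur. Conversely, the closure of the facet containing $(y,s+c\epsilon)$ contains a point $(x,s)$. The segment between the two points lies in the facet, except perhaps for $(x,s)$. So $\g_{y,s+c\epsilon}$ has the required form, with $\mu=(y-x)/\epsilon$. This proves (ii).

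By (ii), the inverse image of $V^{\rm nil}$ lies in $\g_{s+}$. Conversely, let $X\in\g_{x,s}\cap\g_{y,s+}$. After conjugation by $G_{x,0}$ we have $y\in\cA$. By (1), the image of $X$ in $V$ only involves weights $a$ with $a(y-x)>0$, so it lies in $V^{\rm nil}$.
\end{proof}

\subsection{The theorems}\label{theorems}
For generic $r$, let $\cM_r(\g)\subset I(\g)$ be the span of the $1_{\g_{x,r}}$, $x\in\cB(G)$. For each $T\in\cT(G)$ we fix a very regular $X_T\in\t$ and a point $x_T\in\cB(T)$. We put
$$
Q_T=1_{\g_{0+}}\,\hat\varphi_{x_T,X_T}\in I(\g),
$$
and call it the {\it Green function} of $T$. The name is justified in \ref{Green}.

\begin{thmB}
\begin{enumerate}
\item[(i)] For generic $r\leq r'$, the map $f\mapsto1_{\g_{r'}}f$ is an isomorphism $\cM_r(\g)\to\cM_{r'}(\g)$.
\item[(ii)] The $Q_T$, $T\in\cT(G)$, form a basis of $\cM_\epsilon(\g)$.
\item[(iii)] For generic $r$ and any integer $n>r$, the map $f\mapsto(\OI_{\varpi^nX_T}(f))_T$ is an isomorphism $\cM_r(\g)\to\mathbb C^{\cT(G)}$.
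\end{enumerate}
\end{thmB}

Let $T_1,\dots,T_l\in\cT(H)$ represent the stable conjugacy classes of maximally unramified maximal tori of $H$. If $u(H)=u(G)$, we fix $G$--very regular elements $Y_j\in\t_j$.

\begin{thmA}
Let $r$ be generic and $f\in\cM_r(\g)$.
\begin{enumerate}
\item[(i)] The function $f$ has a transfer in $\cM_r(\h)$. If $u(H)\neq u(G)$, then $\tr(f)=0$.
\item[(ii)] Suppose $u(H)=u(G)$, and let $n>r$ be an integer. There are $y_1,\dots,y_l\in\cB(H)$ such that the matrix $\big(\SO_{\varpi^nY_j}(1_{\h_{y_i,r}})\big)_{i,j}$ is invertible. The function $\sum_ic_i1_{\h_{y_i,r}}$ is a transfer of $f$ if and only if
$$
\sum_ic_i\,\SO_{\varpi^nY_j}(1_{\h_{y_i,r}})=\OT_{\varpi^nY_j}(f),\qquad j=1,\dots,l.
$$
\end{enumerate}
\end{thmA}

The elements $\varpi^nY_j$ are equivalued. Orbital integrals of Moy--Prasad lattices at such elements are the ones to which the Hessenberg pavings of \cite{GKM} apply.

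\subsection{Reduction of the theorem to the theorem*}\label{reduction}
For the statement on groups we make two further hypotheses.
\begin{enumerate}
\item[(H5)] The exponential is an equivariant homeomorphism from $\g_{0+}$ onto $G_{0+}=\bigcup_xG_{x,0+}$, carrying $\g_{x,r}$ onto $G_{x,r}$ for $r>0$; and likewise for $H$. This holds when $p$ is also large with respect to the ramification index of $F/\mathbb Q_p$ (cf. \cite[appendix B]{DR}).
\item[(H6)] The endoscopic datum is given with an embedding ${}^LH\to{}^LG$ that sends $1\rtimes w$ to $1\rtimes w$ for $w$ in the wild inertia group.
\end{enumerate}

\begin{lem}
Let $f\in C_c^\infty(\g_{0+})$, and let $f'\in C_c^\infty(\h_{0+})$ be a transfer of $f$. Then $f'\circ\log$ is a transfer of $f\circ\log$, for compatibly normalized transfer factors.
\end{lem}

\begin{proof}
For a maximal torus $T$ we have $T(F)\cap G_{0+}=\exp(\t_{0+})$, and $\exp$ commutes with isomorphisms of tori. So both sides of the matching identity vanish outside $H_{0+}$. For $Y\in\h_{0+}$, the elements corresponding to $\exp Y$ are the $\exp X$ with $X$ corresponding to $Y$. It remains to see that $\Delta(\exp Y,\exp X)=\Delta(Y,X)$.

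The terms $\Delta_{\rm I}$ and $\Delta_{{\rm III}_1}$ depend only on the tori. The terms $\Delta_{\rm II}$ and $\Delta_{\rm IV}$ agree because $(\alpha(\exp X)-1)/d\alpha(X)$ is a principal unit. The term $\Delta_{{\rm III}_2}$ is a character of $T(F)$. By (H6) and our choice of $\chi$--data, its parameter is trivial on wild inertia. So it is trivial on $\exp(\t_{0+})$ (\cite[7.10]{Y}; see also \cite[8]{KV}).
\end{proof}

The theorem of the introduction follows from this lemma and the theorem*, with the same points $y_i$ and the same coefficients $c_i$.

\section{Proof of the theorems of \ref{theorems} (assuming two propositions over the residue field)}\label{S2}

\subsection{The two propositions}\label{twoprops}
Let $x\in\cA$, $\sG=\sG_x$ and $V=V_{x,s}$. For a subspace $E\subset V$, define a function on $V$ by
$$
\Ind^{\sG}(E)(v)=\#\{g\in\sG(k):gv\in E\}.
$$
We {\it inflate} a function on $V$ by pulling it back to $\g_{x,s}$ and extending it by zero. The inflations of $\Ind^{\sG}(E)$ and of $|\sG(k)|\,1_E$ have the same class in $I(\g)$. Let $\cP(V)$ be the span of the functions $\Ind^{\sG}(V_{\mu\geq1})$.

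\begin{prop1}
For all $\mu$ and all $c\in\mathbb R$, the function $1_{V^{\rm nil}}\cdot\Ind^{\sG}(V_{\mu\geq c})$ belongs to $\cP(V)$.
\end{prop1}

Now take $s=0$, so that $V$ is the set of $k$--points of ${\rm Lie}\,\sG$ and $V^{\rm nil}$ is its nilpotent cone. Let $Z\in V$ be regular semisimple, with centralizer $\sT$. Put
$$
Q_{\sT}(e)=\sum_{Z'\in\sG(k)Z}\psi(\langle Z',e\rangle),\qquad e\in V^{\rm nil},
$$
and extend $Q_\sT$ by zero to $V$. Up to a non--zero constant, this is Springer's Green function. By \cite[4, 5]{S1}:
\begin{enumerate}
\item[(1)] the function $Q_\sT$ depends only on $\sT$, and $\sum_eQ_\sT(e)Q_{\sT'}(e)$ is non--zero if and only if $\sT$ and $\sT'$ are $\sG(k)$--conjugate.
\end{enumerate}

\begin{prop2}
For $s=0$, the space $\cP(V)$ is the span of the $Q_\sT$, where $\sT$ runs over the maximal $k$--tori of $\sG$.
\end{prop2}

\subsection{Crossing a wall}\label{wall}
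We prove (i) of the theorem**. Let $s\in m^{-1}\mathbb Z$. By the lemma of \ref{generic}, the space $\cM_{s-\epsilon}(\g)$ is spanned by the inflations of the $\Ind^{\sG_x}((V_{x,s})_{\mu\geq-1})$, and $\cM_{s+\epsilon}(\g)$ is spanned by the inflations of the spaces $\cP(V_{x,s})$. By the same lemma, $\g_{s+\epsilon}=\g_{s+}$, and multiplying an inflated function by $1_{\g_{s+}}$ amounts to multiplying it by $1_{V^{\rm nil}}$ before inflation. So the proposition 1 gives
$$
1_{\g_{s+\epsilon}}\cM_{s-\epsilon}(\g)\subset\cM_{s+\epsilon}(\g).
$$
Neither $\cM_r(\g)$ nor $\g_r$ changes between two walls. Hence $1_{\g_{r'}}\cM_r(\g)\subset\cM_{r'}(\g)$ for all generic $r\leq r'$.

An element $f\in\cM_r(\g)$ is determined by the finitely many numbers $\mu_\cO(f)$. Indeed, suppose that they all vanish. Then $\OI_X(f)=0$ for $X\in\g_{r+}$ by \ref{AD}.(3). It also vanishes for $X\notin\g_{r+}=\g_r$, because $f$ is supported in $\g_r$. In particular $\cM_r(\g)$ is finite dimensional.

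By \ref{AD}.(1), multiplication by $1_{\g_{r'}}$ does not change the $\mu_\cO(f)$. So $\cM_r(\g)\to\cM_{r'}(\g)$ is injective. Choose an integer $n$ with $r+n\geq r'$. The homothety by $\varpi^n$ identifies $\cM_r(\g)$ with $\cM_{r+n}(\g)$, so
$$
\dim\cM_r(\g)\leq\dim\cM_{r'}(\g)\leq\dim\cM_{r+n}(\g)=\dim\cM_r(\g).
$$
Thus the map is bijective.

\subsection{Green functions}\label{Green}
We prove (ii) and (iii) of the theorem**. Let $X\in\g_{x,0}$ be very regular. Let $T$ and $\sT$ be the centralizers of $X$ and $\bar X$. Up to a positive constant, $\hat\varphi_{x,X}$ is $\psi(\langle X,\cdot\rangle)1_{\g_{x,0}}$. Averaging over $G_{x,0}$, we see that the class of $1_{\g_{0+}}\hat\varphi_{x,X}$ is a positive multiple of the inflation of $Q_\sT$.

Up to a positive factor, this class is independent of $x\in\cB(T)$ by (iii) of the lemma of \ref{vreg}, and independent of the very regular $X\in\t$ by \ref{twoprops}.(1). By (ii) of the same lemma, every $Q_\sT$ arises in this way. So the proposition 2 shows that the $Q_T$, $T\in\cT(G)$, span $\cM_\epsilon(\g)$.

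The Fourier transform maps $\cM_\epsilon(\g)$ onto $\cM_{-\epsilon}(\g)$, by duality of the lattices and (i) of the lemma of \ref{generic}. So $\cM_{-\epsilon}(\g)$ is spanned by the $R_T=\hat Q_T$.

\begin{lem}
Let $X'$ be very regular, with centralizer $T'$. Then $\OI_{X'}(R_T)\neq0$ if and only if $T'$ is conjugate to $T$, and $\SO_{X'}(R_T)\neq0$ if and only if $T'$ is stably conjugate to $T$.
\end{lem}

\begin{proof}
Put $x=x_T$. Up to a non--zero constant, $R_T$ is represented by the inflation $R$ of $Z\mapsto\sum_eQ_\sT(e)\psi(\langle Z,e\rangle)$. Suppose $X'\in\g_{x,0}$, and let $\sT'$ be the centralizer of $\bar X'$. Averaging over the orbit of $\bar X'$ gives
$$
R(X')=[\sG_x(k):\sT'(k)]^{-1}\sum_eQ_\sT(e)Q_{\sT'}(e).
$$
By \ref{twoprops}.(1), this is zero unless $\sT'$ is conjugate to $\sT$, and then it equals $R(X_T)\neq0$. If $\sT'=\sT$, the coset $X'+\g_{x,0+}$ meets $\t$, so $T'$ is conjugate to $T$ by \ref{vreg}.(1).

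Thus $R$ takes a single non--zero value on very regular elements. It takes it only at elements whose centralizer is conjugate to $T$, and it takes it at all very regular elements of $\t$. The lemma follows.
\end{proof}

By the lemma, the $R_T$ are linearly independent, which proves (ii). It also proves (iii) for $r=-\epsilon$ and $n=0$. In general, a homothety reduces (iii) to the case $n=0$ and $r<0$. Then the isomorphism $\cM_r(\g)\to\cM_{-\epsilon}(\g)$ of (i) does not change orbital integrals on $\g_0$. The theorem** is proved.

\subsection{Transfer of Green functions}\label{transferGreen}

\begin{prop}
Let $T\in\cT(G)$. Then $\tr(Q_T)$ is a linear combination of the images of the $Q_{T'}$, where $T'$ runs over the elements of $\cT(H)$ that transfer to $T$. If $u(H)\neq u(G)$, then $\tr(Q_T)=0$.
\end{prop}

\begin{proof}
Put $X=X_T$ and $\varphi=\varphi_{x_T,X}$. Only finitely many stable classes in $\h$ correspond to $X$. Choose representatives $Y'_i$, with centralizers $T'_i\simeq T$. The $Y'_i$ are very regular in $\h$. By (i) of the lemma of \ref{vreg}, they can exist only if $u(H)=u(G)$.

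Let $\Omega_i$ be the set of stable conjugates of the elements of $Y'_i+\t'_{i,0+}$. Two of these sets are equal or disjoint. By (iii) of the lemma of \ref{vreg}, the function $Y\mapsto\OT_Y(\varphi)$ vanishes outside their union.

This function is stably invariant, and it is constant on $Y'_i+\t'_{i,0+}$. Indeed, translation by $\t'_{i,0+}$ does not change the orbital integrals that occur, by the same lemma. It multiplies each root value by a principal unit, so it does not change the transfer factors either (\ref{Wald}).

Now apply (iii) of that lemma to $H$, with points $y_i\in\cB(T'_i)$. It shows that some combination $\sum_ib_i\varphi_{y_i,Y'_i}$ is a transfer of $\varphi$. By \ref{Wald}.(1) and (2),
$$
\tr(Q_T)=\gamma\sum_ib_i\,1_{\h_{0+}}\hat\varphi_{y_i,Y'_i}.
$$
By \ref{Green}, the $i$--th term is a multiple of the Green function of $T'_i$.
\end{proof}

\subsection{End of the proof}\label{end}
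We prove the theorem*. Let $f\in\cM_r(\g)$. For (i), by \ref{Wald}.(3), we may suppose $r\geq\epsilon$. By the theorem** for $G$, we can write $f=1_{\g_r}\sum_Ta_TQ_T$. By \ref{Wald}.(2) and the proposition of \ref{transferGreen}, the function $f$ has a transfer of the form
$$
1_{\h_r}\sum_{T'\in\cT(H)}b_{T'}Q_{T'},
$$
where all the $b_{T'}$ are zero if $u(H)\neq u(G)$. By the theorem** for $H$, this function lies in $\cM_r(\h)$. This proves (i).

For (ii), let $\overline\cM_r$ be the image of $\cM_r(\h)$ in $SI(\h)$. In view of (i), it is enough to show that
$$
\overline\cM_r\to\mathbb C^l,\qquad f'\mapsto(\SO_{\varpi^nY_j}(f'))_j\leqno{(1)}
$$
is bijective. By a homothety and a truncation, its surjectivity reduces to the case $n=0$, $r=-\epsilon$. There it follows from the lemma of \ref{Green}.

If $Y$ and $Y'$ are stably conjugate very regular elements, then $\varphi_{y,Y}$ and $\varphi_{y',Y'}$ have proportional images in $SI(\h)$, by (iii) of the lemma of \ref{vreg}. The Fourier transform and the multiplication by $1_{\h_{0+}}$ act on $SI(\h)$. So the Green functions of stably conjugate tori have proportional images. By the theorem**, we get $\dim\overline\cM_r\leq l$ for $r>0$, and then for all generic $r$ by homothety. So (1) is bijective, and the theorem* is proved.

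\subsection{A formula for the transfer}\label{formula}
One can also write the transfer without solving a linear system. Suppose $u(H)=u(G)$. Let $R_j$ be the multiple of $R_{T_j}$ such that $\SO_{Y_j}(R_j)=1$.

\begin{prop}
Let $r>0$ be generic and $f\in\cM_r(\g)$. For each $j$ there is a unique polynomial $P_j$ such that $\OT_{\varpi^{2n}Y_j}(f)=P_j(q^n)$ for all integers $n>r/2$. The function
$$
1_{\h_r}\sum_{j=1}^lP_j(1)\,R_j
$$
is a transfer of $f$.
\end{prop}

\begin{proof}
By the theorems of \ref{theorems}, there is $f_0\in\cM_{-\epsilon}(\h)$ such that $1_{\h_r}f_0$ is a transfer of $f$. Let $n\geq0$ and $a=\varpi^{2n}$. Then $f_0^a$ lies in $\sum_yC_c(\h/\h_{y,(-\epsilon)+})$. By \ref{AD}.(3) and the homogeneity of the $\mu_\cO$, there are constants $d_\cO$, independent of $n$, such that
$$
\SO_{aY_j}(f_0)=\SO_{Y_j}(f_0^a)=\sum_\cO d_\cO\,\mu_\cO(f_0^a)=\sum_\cO d_\cO\,\mu_\cO(f_0)\,q^{n\dim\cO}.
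$$
The right hand side is a polynomial $P_j(q^n)$. For $2n>r$, the left hand side is $\OT_{aY_j}(f)$. For $n=0$, we get $\SO_{Y_j}(f_0)=P_j(1)$. Since \ref{end}.(1) is injective, $f_0$ and $\sum_jP_j(1)R_j$ have the same image in $SI(\h)$.
\end{proof}

\subsection{An example}
Let $D$ be a central division algebra of degree $3$ over $F$, with maximal ideal $\mathfrak p_D$. Take $G=D^\times$ and $H={\rm GL}_3$. We compute the transfer of $1_{\mathfrak p_D^2}$, which is not homothetic to a lattice of depth $0$ or $0+$.

Let $L_0=\varpi M_3(\mathfrak o)\subset L_1\subset L_2\subset L_3=\mathfrak P$ be the inverse images in $M_3(\mathfrak o)$ of ideals of dimensions $0,1,2,3$ in the algebra of strictly upper triangular matrices, each spanned by root spaces. Put $N=(q+1)(q^2+q+1)$.

The function $1_{\mathfrak p_D}$ is a multiple of the Green function of the unramified cubic torus. By \ref{transferGreen}, it transfers to a multiple of the corresponding Green function of $\mathfrak{gl}_3$. Up to a constant, the latter takes the values $(1-q)(1-q^2)$, $1-q$ and $1$ on the nilpotent elements of $M_3(k)$ of rank $0$, $1$ and $2$. Averaging over ${\rm GL}_3(\mathfrak o)$, one finds that the transfer is
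$$
c\Big(1_{\mathfrak P}-\frac{3q}{q+1}\,1_{L_2}+\frac{3q^3}{N}\,1_{L_0}\Big),
$$
where $c\neq0$ depends on the normalizations.

Now we cross the wall $s=1/3$. At the barycenter of the alcove, $V=\mathfrak P/\mathfrak P^2$ is a sum of three lines, and $V^{\rm nil}$ is the union of the three coordinate planes. So truncation replaces $1_{\mathfrak P}$ by $3\cdot1_{L_2}-3\cdot1_{L_1}+1_{\mathfrak P^2}$ in $I(\h)$. It does not change $1_{L_2}$ or $1_{L_0}$. Averaging also gives $1_{L_2}=(q+1)1_{L_1}-q1_{L_0}$ in $I(\h)$. Hence
$$
c\Big(1_{\mathfrak P^2}-\frac{3q}{q^2+q+1}\,1_{\varpi M_3(\mathfrak o)}\Big)
$$
is a transfer of $1_{\mathfrak p_D^2}$. These three lattices are Moy--Prasad lattices of any depth $r$ with $1/3<r<2/3$.

\section{Proof of the two propositions}\label{S3}

\subsection{A stratification of $V^{\rm nil}$}\label{strata}
We keep the notation $\sG=\sG_x$ and $V=V_{x,s}$. Using $\varpi$ to identify $V_{x,t}$ with $V_{x,t+1}$, we form the finite dimensional graded Lie algebra
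$$
\gb=\bigoplus_{t\in\mathbb R/\mathbb Z}V_{x,t}
$$
over $k$, on which $\sG$ acts. For $\lambda\in X_*(S)$, let $\gb(i)$ and $V(i)$ be the subspaces of weight $i$ for $\lambda$. Let $V(2)^\circ$ be the set of $e\in V(2)$ such that
$$
({\rm ad}\,e)^i:\gb(-i)\to\gb(i)\quad\hbox{is bijective for all $i\geq0$.}\leqno{(1)}
$$

Every $e\in V^{\rm nil}$ lifts to a nilpotent element of $\g$. By \cite[4.2.3]{D2}, a non--zero such $e$ is part of a graded $\mathfrak{sl}_2$--triple under which $\gb$ is semisimple, with weights at most $p-3$ given by a $k$--co--character of $\sG$. Hence every element of $V^{\rm nil}$ is $\sG(k)$--conjugate into $V(2)^\circ$ for some $\lambda$; for $e=0$ take $\lambda=0$. We call the non--empty sets $\Sigma=\sG(k)V(2)^\circ$ the {\it strata}.

Let $P=LU$ be the parabolic subgroup of $\sG$ defined by $\lambda$: the group $L$ is the centralizer of $\lambda$, and $U$ has positive weights. For nilpotent $v\in V$, put $\rho(v)=\sum_{j\geq1}{\rm rank}({\rm ad}\,v)^j$.

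\begin{lem}
Let $e\in V(2)^\circ$.
\begin{enumerate}
\item[(i)] We have $U(k)e=e+V(>2)$.
\item[(ii)] For $v\in V(\geq2)$ we have $\rho(v)\leq\rho(e)$, with equality if and only if $v\in V(2)^\circ+V(>2)$.
\item[(iii)] If $g\in\sG(k)$ and $ge\in V(\geq2)$, then $g\in P(k)$.
\item[(iv)] The strata form a partition of $V^{\rm nil}$.
\end{enumerate}
\end{lem}

\begin{proof}
By (1), ${\rm ad}\,e$ maps ${\rm Lie}\,U$ onto $V(>2)$. So the $U$--orbit of $e$ is open in the affine space $e+V(>2)$. It is also closed, because $U$ is unipotent. The stabilizer of $e$ in $U$ is normalized by $\lambda$, which contracts it to $1$, so it is connected. Lang's theorem gives (i).

Let $v_2$ be the component of $v$ of weight $2$. Since $({\rm ad}\,v)^j$ maps $\gb(\geq-j)$ into $\gb(\geq j)$, its rank is at most
$$
\dim\gb(<-j)+\dim\gb(>j)+{\rm rank}\big[({\rm ad}\,v_2)^j:\gb(-j)\to\gb(j)\big].
$$
By (1), the rank of $({\rm ad}\,e)^j$ is $\dim\gb(<-j)+\dim\gb(>j)+\dim\gb(j)$. So $\rho(v)<\rho(e)$ if $v_2\notin V(2)^\circ$. If $v_2\in V(2)^\circ$, then $v$ is conjugate to $v_2$ by (i), and $\rho(v)=\rho(e)$. This proves (ii).

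By (1), the filtration $\gb(\geq i)$ is the monodromy filtration of ${\rm ad}\,e$, so it is determined by $e$ \cite[1.6.1]{De}. In (iii), parts (i) and (ii) give $ge=ue'$ with $u\in U(k)$ and $e'\in V(2)^\circ$. Then $u^{-1}g$ preserves the filtration. So it normalizes ${\rm Lie}\,P$, and it lies in $P$.

Finally, $e$ determines the subspace $V(\geq2)$. By (i) and (ii), $\Sigma$ is the set of conjugates of the elements of this subspace at which $\rho$ is maximal. So a stratum is determined by any of its elements, which is (iv).
\end{proof}

\subsection{Proof of the proposition 1}\label{proof1}
For each stratum $\Sigma$, fix a co--character $\lambda$ defining it. Let $\cP_\Sigma$ be the space of $\sG(k)$--invariant functions supported on $\Sigma$ whose restriction to $V(2)^\circ$ is a linear combination of the functions $\Ind^L(V(2)_{\mu\geq c})$, with $\mu$ and $c$ arbitrary. The proposition 1 follows at once from the next lemma.

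\begin{lem}
\begin{enumerate}
\item[(i)] For all $\mu$ and $c$, we have $1_\Sigma\cdot\Ind^\sG(V_{\mu\geq c})\in\cP_\Sigma$.
\item[(ii)] We have $\cP(V)=\bigoplus_\Sigma\cP_\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $e\in V(2)^\circ$. The space $V_{\mu\geq c}$ is stable under the parabolic subgroup $P_\mu$ defined by $\mu$. By the Bruhat decomposition, $\sG(k)$ is a disjoint union of double cosets $P_\mu(k)wP(k)$, with $w$ in the relative Weyl group of $\sG$. Put $E=V_{w^{-1}\mu\geq c}$. The contribution of the double coset of $w$ to $\Ind^\sG(V_{\mu\geq c})(e)$ is a constant, independent of $e$, times
$$
\#\{(u,g)\in U(k)\times L(k):uge\in E\}.\leqno{(1)}
$$
The space $E$ is graded by $\lambda$. So $uge\in E$ if and only if $ge\in E\cap V(2)$ and $uge-ge\in E\cap V(>2)$. For fixed $g$, by (i) of the lemma of \ref{strata}, the element $uge-ge$ takes each value in $V(>2)$ equally often. So (1) equals
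$$
\frac{|U(k)|\,|E\cap V(>2)|}{|V(>2)|}\;\Ind^L(V(2)_{w^{-1}\mu\geq c})(e).
$$
This proves (i), and hence the inclusion $\cP(V)\subset\bigoplus_\Sigma\cP_\Sigma$.

We prove $\cP_\Sigma\subset\cP(V)$ by induction on the value of $\rho$ on $\Sigma$. Given $\mu$ and $c$, put $\mu'=(\lambda+\eta\mu)/(2+\eta c)$ with $\eta>0$ small. Then
$$
V_{\mu'\geq1}=V(2)_{\mu\geq c}\oplus V(>2).
$$
Let $f=\Ind^\sG(V_{\mu'\geq1})\in\cP(V)$. By (iii) of the lemma of \ref{strata}, $f$ agrees on $V(2)^\circ$ with $|U(k)|\,\Ind^L(V(2)_{\mu\geq c})$. So the functions $1_\Sigma f$ span $\cP_\Sigma$.

Let $\Sigma'\neq\Sigma$ be a stratum meeting the support of $f$. By (i) and (ii) of the lemma of \ref{strata}, $\rho$ is smaller on $\Sigma'$ than on $\Sigma$. By the first part of the proof and the induction hypothesis, $1_{\Sigma'}f\in\cP_{\Sigma'}\subset\cP(V)$. Therefore $1_\Sigma f=f-\sum_{\Sigma'\neq\Sigma}1_{\Sigma'}f$ lies in $\cP(V)$.
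\end{proof}

\subsection{A result on $\mathbb Z$--graded Lie algebras}\label{graded}
In this subsection, $\sG$ is one of the groups $\sG_x$ or a Levi subgroup of it, $\sg$ is its Lie algebra viewed as a variety, $\lambda$ is any $k$--co--character of $\sG$, and $n\neq0$ is an integer. Let $L$ be the centralizer of $\lambda$, and $\sg(n)$ its weight space of weight $n$. We identify $\overline{\mathbb Q}_\ell$ with $\mathbb C$.

Let $B$ be a Borel subgroup of $\sG$ over $\bar k$ containing the image of $\lambda$, and $\u_B$ the Lie algebra of its unipotent radical. Let $K_B$ be the direct image of the constant sheaf by the proper map
$$
\pi_B:L\times^{B\cap L}(\u_B\cap\sg(n))\to\sg(n).
$$
By the decomposition theorem, it is a sum of shifted simple perverse sheaves. Let $\cQ$ be the set of simple perverse sheaves that occur, for varying $B$. Let $\cC=\cC(\sG)$ be the span of the trace functions $\chi_K$ on $\sg(n)(k)$ of the Frobenius--stable $K\in\cQ$. These functions are $L(k)$--invariant. If a complex with a Frobenius structure has all its geometric perverse constituents in $\cQ$, then its trace function lies in $\cC$.

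\begin{prop}
The space $\cC$ is spanned by the functions $\Ind^L(\u_B\cap\sg(n))$ with $B$ defined over $k$.
\end{prop}

\begin{proof}
These functions are multiples of the trace functions of the $K_B$, so they lie in $\cC$. Let $\phi\in\cC$ be orthogonal to all of them for the usual Hermitian product. This means that $\phi$ has sum zero over $(\u_B\cap\sg(n))(k)$ for each $B$ defined over $k$. We show that $\phi=0$, by induction on $\dim\sG$. If $\lambda$ is central, then $\sg(n)=0$ and this is clear. Suppose that $\lambda$ is not central.

\vskip1mm
{\it Step 1: parabolic restrictions.} Let $\mu$ be a $k$--co--character of $L$ that is not central in $\sG$. Let $M$ be its centralizer in $\sG$, and $P_\mu$ the corresponding parabolic subgroup. For a $k$--point $Z$ of $\sg(n)_{\mu=0}$, put
$$
{\rm Res}_\mu\phi(Z)=\sum_{Z'\in\sg(n)_{\mu>0}(k)}\phi(Z+Z').
$$
We claim that ${\rm Res}_\mu\phi\in\cC(M)$. On complexes, ${\rm Res}_\mu$ is restriction to $\sg(n)_{\mu\geq0}$, followed by direct image with compact supports to $\sg(n)_{\mu=0}$. Partition the variety of $L$--conjugates of $B$ into $(P_\mu\cap L)$--orbits. Each orbit contains a Borel subgroup $B'$ that contains the image of $\mu$. The corresponding piece of $\pi_B^{-1}(\sg(n)_{\mu\geq0})$ is
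$$
(P_\mu\cap L)\times^{P_\mu\cap L\cap B'}(\u_{B'}\cap\sg(n)_{\mu\geq0}).
$$
It is a fibration in affine spaces over the source of the map $\pi_{B'\cap M}$ for $M$. So ${\rm Res}_\mu K_B$ is an iterated extension of shifts of complexes $K_{B'\cap M}$. The claim follows.

If $B_M$ is a Borel subgroup of $M$ defined over $k$, its inverse image in $P_\mu$ is a Borel subgroup of $\sG$ defined over $k$. So ${\rm Res}_\mu\phi$ satisfies the orthogonality hypothesis for $M$. By induction, ${\rm Res}_\mu\phi=0$.

Let $\hat\phi$ be the Fourier transform of $\phi$, a function on $\sg(-n)(k)$. The annihilator of $\sg(-n)_{\mu>0}$ in $\sg(n)$ is $\sg(n)_{\mu\geq0}$. So ${\rm Res}_\mu\hat\phi$ is a multiple of the Fourier transform of ${\rm Res}_\mu\phi$, and it vanishes too.

\vskip1mm
{\it Step 2: the supports of $\phi$ and $\hat\phi$.} Let $e\in\sg(n)(k)$. By the graded Jacobson--Morozov theorem (cf. \cite{L2}), there is a $k$--co--character $\lambda_e$ of $L$ for which $e$ has weight $2$ and satisfies \ref{strata}.(1) in $\sg$. Let $\mu$ be a positive integral multiple of $\lambda_e-(2/n)\lambda$ that is a co--character. Then $e\in\sg(n)_{\mu=0}$, and $\sg(n)_{\mu>0}$ is the part of $\sg(n)$ on which $\lambda_e$ has weights $>2$.

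The argument for (i) of the lemma of \ref{strata}, applied to the unipotent subgroup of $L$ defined by $\lambda_e$, shows that $e+\sg(n)_{\mu>0}(k)$ lies in one $L(k)$--orbit. So ${\rm Res}_\mu\phi(e)$ is a positive multiple of $\phi(e)$. By step 1, if $\phi(e)\neq0$ then $\mu$ is central. In other words $\lambda_e$ and $(2/n)\lambda$ define the same grading of $\sg$.

Write $\sg[i]$ for the weight spaces of $(2/n)\lambda$. Applying the same argument to $\hat\phi$, we obtain:
\begin{enumerate}
\item[(1)] if $\phi(e)\neq0$, the grading $\sg[i]$ is integral, and $({\rm ad}\,e)^i:\sg[-i]\to\sg[i]$ is bijective for all $i\geq0$;
\item[(2)] if $\hat\phi(e')\neq0$, then $({\rm ad}\,e')^i:\sg[i]\to\sg[-i]$ is bijective for all $i\geq0$.
\end{enumerate}

\vskip1mm
{\it Step 3: conclusion.} Suppose $\phi\neq0$. Then $\phi$ is not orthogonal to some $\chi_K$, and $K$ occurs in some $K_B$. The Fourier--Deligne transform of $K_B$ is a shift of the complex $K_B$ on $\sg(-n)$, since $\u_B\cap\sg(-n)$ is the annihilator of $\u_B\cap\sg(n)$. So $\chi_K$ and $\hat\chi_K$ are both supported in $L\cdot\u_B$. By Parseval's identity, $\hat\phi$ is not orthogonal to $\hat\chi_K$. The bijectivity conditions in (1) and (2) are $L$--invariant. Hence, over $\bar k$, there are $e\in\u_B\cap\sg(n)$ satisfying the first and $e'\in\u_B\cap\sg(-n)$ satisfying the second.

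Fix a maximal torus of $B\cap L$. Since $\lambda$ is not central, there is $i>0$ with $\sg[i]\neq0$. Let $\theta$ be the sum of the roots occurring in $\sg[i]$. The function
$$
Z\mapsto\det\big[({\rm ad}\,Z)^i:\sg[-i]\to\sg[i]\big]
$$
is a homogeneous polynomial of positive degree on $\sg(n)$, and it transforms by $2\theta$ under the torus. It does not vanish at $e\in\u_B$. So one of its monomials involves only coordinates attached to positive roots, and $2\theta$ is a non--empty sum of positive roots. The same argument with $e'$ shows that $-2\theta$ is a non--empty sum of positive roots. This is a contradiction, so $\phi=0$.
\end{proof}

\subsection{Proof of the proposition 2}\label{proof2}
Let $\sG=\sG_x$ and $V=\sg(k)$. For nilpotent $e$, let $A(e)$ be the component group of its centralizer, and $\mathfrak B_e$ its Springer fiber. Consider the pairs $(\cO,\mathcal E)$ formed by a geometric nilpotent orbit and an irreducible equivariant local system on it. We call $(\cO,\mathcal E)$ a {\it Springer pair} if the corresponding representation of $A(e)$ occurs in $H^*(\mathfrak B_e)$, for $e\in\cO$. If the pair is Frobenius--stable, let $Y_{\cO,\mathcal E}$ be the trace function of $\mathcal E$, extended by zero to $V$. We use two known results.
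\begin{enumerate}
\item[(1)] The $Q_\sT$ span the same space as the $Y_{\cO,\mathcal E}$ attached to the Frobenius--stable Springer pairs (\cite{S1}, \cite[24]{L1}; see \cite{Le} for the Lie algebra setting).
\item[(2)] Let $\lambda$ be the co--character of an $\mathfrak{sl}_2$--triple containing $e$, and take $n=2$ in \ref{graded}. Then $\cO\cap\sg(2)$ is the open $L$--orbit in $\sg(2)$, and the centralizer of $e$ in $L$ has component group $A(e)$. An irreducible representation of $A(e)$ occurs in $H^*(\mathfrak B_e)$ if and only if it occurs in $H^*(\pi_B^{-1}(e))$ for some $B$ (\cite{S2}, \cite[3]{DLP}).
\end{enumerate}
The last assertion holds because $\mathfrak B_e$ is filtered by vector bundles over the smooth projective varieties $\pi_B^{-1}(e)$, and the resulting long exact sequences split by purity.

Let $\Sigma$ be a stratum, defined by $\lambda$, and let $\cO$ be the geometric orbit of an element $e\in V(2)^\circ$. Condition \ref{strata}.(1) is $L$--invariant, and it forces the $L$--orbit of an element to be open in $\sg(2)$. So $V(2)^\circ=(\cO\cap\sg(2))(k)$. By (2) and Lang's theorem, $\Sigma=\cO(k)$, and the $\sG(k)$--orbits in $\Sigma$ correspond bijectively to the $L(k)$--orbits in $V(2)^\circ$.

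By (2) and the decomposition theorem, the non--zero restrictions of the members of $\cQ$ to the open orbit are, up to shift, exactly the restrictions of the $\mathcal E$ such that $(\cO,\mathcal E)$ is a Springer pair. So the restrictions to $V(2)^\circ$ of the corresponding $Y_{\cO,\mathcal E}$ span the restriction of $\cC$.

By the proposition of \ref{graded}, $\cC$ is spanned by the $\Ind^L(\u_B\cap\sg(2))$ with $B$ defined over $k$. After conjugation by $L(k)$, such a $B$ contains the reduction of $S$. It is then defined by a regular $\mu$, and $(\u_B\cap\sg(2))(k)=V(2)_{\mu\geq0}$. Conversely, any $V(2)_{\mu\geq c}$ is of this form. Indeed it equals $V(2)_{\mu'\geq0}$, where $\mu'$ is a regular element close to $\mu-c'\lambda/2$ and $c'$ is slightly smaller than $c$.

Thus $\cP_\Sigma$ is the span of the $Y_{\cO,\mathcal E}$ attached to the Frobenius--stable Springer pairs with orbit $\cO$. Summing over $\Sigma$, and using (1) and (ii) of the lemma of \ref{proof1}, we obtain the proposition 2. This completes the proof of the three theorems.

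\end{document}
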